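\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=22.5cm,totalwidth=16cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\scn}{\mathrm{sc}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
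\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}

\title[Classification of almost-simple difference algebraic groups]{The classification of almost-simple affine difference algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Wibmer, an almost-simple affine difference algebraic group over an algebraically closed inversive difference field is isogenous to an almost-simple algebraic group. We determine these groups up to isomorphism, in every characteristic. We also treat finitely many commuting operators and groups of any difference type. In this generality we classify the non-commutative and the diagonalizable almost-simple groups, up to isogeny and up to isomorphism, and we identify the remaining ones with the critical modules over a skew polynomial ring.
\end{abstract}

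\maketitle

\section*{Introduction}

An affine difference algebraic group, or \emph{$\s$-algebraic group}, is a matrix group cut out by algebraic equations that involve commuting operators $\s_1,\dots,\s_n$. Its size is measured by a dimension polynomial, whose degree is the \emph{type} of the group. The type is at most $n$, with equality exactly when the $\s$-dimension is positive. A group is \emph{strongly connected} if the leading term of this polynomial drops on every proper subgroup. It is \emph{almost-simple} if, in addition, the type drops on every proper normal subgroup. We work over an algebraically closed field $k$ of characteristic $p\geq0$ on which the operators are bijective.

The almost-simple groups are the factors in the Jordan--H\"older theorems of Wibmer \cite[Theorem~7.13]{Wib20} ($n=1$, positive $\s$-dimension) and McGrath \cite[Theorem~7.16]{McG26} (any $n$ and any type). In the first setting, Wibmer proved that a strongly connected group is almost-simple precisely when it is isogenous to $\Gm$, to $\Ga$ or to a simple algebraic group \cite[Theorem~8.13]{Wib20}. He showed that an isogeny class can contain infinitely many isomorphism classes, and left the classification up to isomorphism open. The introduction of \cite{McG26} lists this problem as still open. It also asks for a characterization and a classification when $n>1$.

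Our first main result solves Wibmer's problem. It involves three constructions for $n=1$.

\begin{itemize}
\item A finitely generated $\Z[\s]$-module $M$ defines the group $\DD(M)$ whose points in a $k$-$\s$-algebra $T$ are $\Hom_{\Z[\s]}(M,T^\times)$.

\item Let $p>0$. A \emph{quadruple} $V=(V,X,Y,L)$ consists of a $k$-vector space, a Frobenius-semilinear endomorphism $X$, a $\s$-semilinear endomorphism $Y$, and a line $L$ that contains the image of $XY-YX$ and generates $V$ under $X$ and $Y$. To a finite-dimensional quadruple we attach, by explicit formulas, a subgroup $\UU(M(V))$ of a power of $\Ga$ (Sections~\ref{sec:comm} and~\ref{sec:ideals}).

\item Let $\G=\G^{(0)}$ be a simple simply connected algebraic group, with its split model over the prime field. If $p>0$, let $\G^{(0)}\xrightarrow{\pi}\G^{(1)}\xrightarrow{\pi}\cdots$ be the chain of special isogenies when these exist, and of Frobenius isogenies otherwise. Let $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$ be a partition, with $\lambda_r=0$. If $p=0$, only $\lambda=0$ is allowed. Put
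\[
\G_\lambda=\Big\{(g_0,\dots,g_r)\in\prod_{i=0}^r\G^{(\lambda_i)}\ \Big|\ \s(g_i)=\pi^{\lambda_i-\lambda_{i+1}}(g_{i+1})\text{ for }0\leq i<r\Big\}.
\]
Its center has character module $C_\lambda=\bigoplus_{i\geq0}C(\G^{(\lambda_i)})$. Here $C(-)$ is the weight lattice modulo the root lattice, and $\s$ maps the $i$-th summand to the next by $(\pi^{\lambda_i-\lambda_{i+1}})^*$. For a submodule $\Xi$ of $C_\lambda$, let $\Xi^\perp$ be the common kernel of its elements.
\end{itemize}

\begin{theoremA}
Let $n=1$. The following list contains every almost-simple $\s$-algebraic group of positive $\s$-dimension exactly once up to isomorphism, and contains no other group.
\begin{enumerate}
\item[(i)] The groups $\DD(\ida)$, where $\ida$ is an ideal of finite index in $\Z[\s]$.
\item[(ii)] The group $\Ga$ and, if $p>0$, the groups $\UU(M(V))$, where $V$ is a finite-dimensional quadruple, taken up to isomorphism.
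\item[(iii)] The groups $\G_\lambda/\Xi^\perp$, where $\G$ and $\lambda$ are as above and $\Xi$ is a $\Z[\s]$-submodule of $C_\lambda$, taken up to diagram automorphisms of $\G$.
\end{enumerate}
\end{theoremA}

Our proof does not use Wibmer's characterization, and much of it works for any number of operators and any type. This gives our second main result (Proposition~\ref{prop:three} and Theorems~\ref{theo:comm}, \ref{theo:noncomm} and~\ref{theo:full}).

\begin{theoremB}
Let $n$ be arbitrary. An almost-simple $\s$-algebraic group $G$ belongs to exactly one of the following families, and all members of these families are almost-simple.
\begin{enumerate}
\item[(i)] $G\simeq\DD(\ida)$ for a non-zero ideal $\ida$ of $\Z[\s_1,\dots,\s_n]/\p$, where $\p$ is prime and $\p\cap\Z=0$. The prime $\p$ classifies $G$ up to isogeny, and the module $\ida$ classifies $G$ up to isomorphism.
\item[(ii)] $G\simeq\UU(M)$ for a critical module $M$ over $\operatorname{End}(\Ga)[\s_1,\dots,\s_n]$, unique up to isomorphism.
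\item[(iii)] After the operators that are trivial on $G$ have been discarded, $G\simeq G(\rho,J,\Xi)$. Here $\rho$ is a semilinear action of a subgroup $\Lambda$ of $\Z^n$ on the perfection of a simple simply connected group, $J$ generalizes the partition $\lambda$, and $\Xi$ is a module of central characters. The equivalence class of $\rho$ classifies $G$ up to isogeny. For fixed $\rho$, the orbit of $(J,\Xi)$ under the centralizer of $\rho$ classifies $G$ up to isomorphism.
\end{enumerate}
In particular, for every $n$, a strongly connected group of positive $\s$-dimension is almost-simple if and only if it is isogenous to an almost-simple algebraic group.
\end{theoremB}

Part (ii) of Theorem~B is a translation into module theory and not a list. We do not enumerate the critical modules in general. Already for $n=1$, $p=0$ and type zero they are the irreducible linear difference systems over $k$.

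The differential counterparts of these questions were studied by Cassidy \cite{Cas89}, Cassidy and Singer \cite{CS11} and Minchenko \cite{Min15}. The subgroup $\Lambda$ plays the role of the Lie algebra of derivations in Cassidy's classification. Our Lemma~\ref{lemma:central} is modelled on the result of \cite{CS11} that, in a strongly connected differential algebraic group, normal subgroups of smaller type are central. For one operator, the twisting expressed by $\rho$ is familiar from the description of Zariski dense subgroups of simple groups in \cite{CHP02} and \cite{DHW17}.

Theorem~A\,(ii) is a semilinear relative of the Calogero--Moser correspondence, due to Berest and Wilson for ideals of the Weyl algebra \cite{BW00}; see \cite{BRT13} for quantum tori. The idea of enlarging an ideal to a space on which the defining relation holds up to an error of rank one comes from the $A_\infty$-envelopes of Berest and Chalykh \cite{BC07}. These results concern algebras with central scalars, so we give an independent proof in our setting.

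Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:three} we separate the three families. Sections~\ref{sec:comm} and~\ref{sec:ideals} deal with commutative groups, and Section~\ref{sec:noncomm} with non-commutative ones. In Section~\ref{sec:full} we deduce Theorem~A and give examples.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$ with commuting automorphisms $\s_1,\dots,\s_n$. Let $\Gamma\simeq\Z^n$ and $\Sigma\simeq\N^n$ be the free abelian group and the free commutative monoid on these symbols. The action of $\Gamma$ on $k$ need not be faithful. Let $\Sigma_t$ be the set of elements of $\Sigma$ of degree at most $t$.

Algebraic groups are affine group schemes of finite type, and we use \cite{Mil17} as a general reference. \emph{Simple} means non-commutative and almost-simple. A \emph{quotient map} is a morphism that is injective on coordinate rings.

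A \emph{$\s$-Hopf algebra} is a commutative Hopf algebra over $k$ with an action of $\Sigma$ by semilinear Hopf algebra endomorphisms. A $\s$-algebraic group $G$ is given by a $\s$-Hopf algebra $k\{G\}$ that is finitely $\s$-generated, that is, generated as an algebra by finitely many $\Sigma$-orbits. We regard $G$ as the group scheme $\spec k\{G\}$ together with the maps $\s_j\colon G\to{}^{\s_j}G$ to its base changes. These maps are morphisms of $\s$-algebraic groups. A closed subgroup is \emph{$\s$-closed} if its ideal is $\Sigma$-stable. We call $G$ \emph{$\s$-reduced} if all $\s_j$ are injective on $k\{G\}$.

Choose a finitely generated Hopf subalgebra $B_0$ that $\s$-generates $B=k\{G\}$. Let $B_t$ be the algebra generated by $\Sigma_tB_0$, and put $G_t=\spec B_t$ and $h_G(t)=\dim G_t$. We rely on the following results of McGrath (\cite{McG25} and \cite[Section~3]{McG26}), which for $n=1$ are due to Wibmer \cite{Wib22,Wib20}.

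\begin{theo}\label{theo:basic}
Let $G$ be a $\s$-algebraic group.
\begin{enumerate}
\item[(i)] For large $t$, the function $h_G(t)$ is a polynomial. Its leading term does not depend on $B_0$.
\item[(ii)] Every $\s$-Hopf subalgebra of $k\{G\}$ is finitely $\s$-generated and equals $k\{G/N\}$ for a unique normal $\s$-closed subgroup $N$.
\item[(iii)] Let $\type(G)$ be the degree of the polynomial in \emph{(i)}, the zero polynomial having degree $-1$. For $d\geq\max(\type(G),0)$, let $a_d(G)$ be its coefficient of $t^d$. Then $a_d(G)=a_d(N)+a_d(G/N)$ for every normal $\s$-closed subgroup $N$.
\end{enumerate}
\end{theo}

\begin{defi}
A $\s$-algebraic group $G$ of type $d\geq0$ is \emph{strongly connected} if $a_d(H)<a_d(G)$ for every proper $\s$-closed subgroup $H$. It is \emph{almost-simple} if, moreover, $a_d(N)=0$ for every proper normal $\s$-closed subgroup $N$.

An \emph{isogeny} is a quotient map of strongly connected groups whose kernel has smaller type. Two groups are \emph{isogenous} if they receive isogenies from a common group.
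\end{defi}

For $n=d=1$ this is Wibmer's notion, by \cite[Lemmas~6.20 and~7.11]{Wib20}; see also Remark~\ref{rem:def}. By Theorem~\ref{theo:basic}, a non-trivial quotient of an almost-simple group of type $d$ has the same $a_d$ as the group itself.

\begin{lemma}\label{lemma:isog}
If $\phi\colon G'\to G$ is an isogeny, then $G'$ is almost-simple if and only if $G$ is.
\end{lemma}
\begin{proof}
Let $d$ be the common type. Images and inverse images under $\phi$ preserve normality and $a_d$. In a strongly connected group, a $\s$-closed subgroup is proper exactly when its $a_d$ is smaller than that of the group.
\end{proof}

We say that $\s_j$ is \emph{trivial} on $G$ if it kills the augmentation ideal of $k\{G\}$.

\begin{lemma}\label{lemma:domain}
Let $G$ be almost-simple. Then all $G_t$ are smooth and connected, and each $\s_j$ is either trivial on $G$ or injective on $k\{G\}$.
\end{lemma}
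\begin{proof}
The subgroup $\varprojlim(G_t^o)_{\mathrm{red}}$ is $\s$-closed and its image in $G_t$ is $(G_t^o)_{\mathrm{red}}$. It has the same dimension polynomial as $G$, so it equals $G$.

Let $d=\type(G)$. If $\s_j\colon G\to{}^{\s_j}G$ is not trivial, its kernel has $a_d=0$. So its image has the same $a_d$ as ${}^{\s_j}G$. The latter group is strongly connected, because $\s_j$ is an automorphism of the difference field $k$. Hence $\s_j$ is a quotient map.
\end{proof}

It follows that the set of trivial operators is an isogeny invariant. A group on which certain operators are trivial is the same thing as a difference algebraic group for the remaining operators, with the same subgroups and the same dimension polynomial. We may therefore restrict to $\s$-reduced groups whenever this is convenient, provided that we allow $n=0$.

\section{Three kinds of almost-simple groups}\label{sec:three}

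In this section we determine the algebraic quotients of an almost-simple group. Unlike in the differential case, a normal subgroup of smaller type need not be central: consider $\{g\mid\s(g)=1\}$ in $\operatorname{SL}_2$. The next lemma supplies a substitute.

\begin{lemma}\label{lemma:central}
Let $G$ be almost-simple and $\s$-reduced. Let $N$ be a $\s$-reduced normal $\s$-closed subgroup such that $k\{N\}$ is a domain. Assume that the commutator map $N\times G\to G$ factors through a $\s$-closed subgroup $N'$ with $\type(N')<\type(G)$. Then $N$ is central.
\end{lemma}
\begin{proof}
Under conjugation, $k\{N\}$ is a union of finite-dimensional representations of the group scheme $G$. Let $f_1,\dots,f_r$ be a basis of one of them, and write
\[
f_m(g^{-1}ag)=\sum_i f_i(a)\,c_{im}(g),\qquad c_{im}\in k\{G\}.
\]
Since $k$ is algebraically closed and the $\s_j$ are bijective on $k$, the ring $k\{N\}^{\otimes r}\otimes k\{G\}$ is a domain on which all $\s_j$ are injective. So $\Sigma$ acts on its field of fractions $K$. Let $K_0\subseteq K$ be the field of fractions of $k\{N\}^{\otimes r}$. Let $u_1,\dots,u_r\in N(K)$ and $g\in G(K)$ be the tautological points, and put $b_l=u_l^{-1}g^{-1}u_lg\in N'(K)$. Then
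\[
f_m(u_lb_l)=\sum_i f_i(u_l)\,c_{im}(g).
\]
As the $f_i$ are linearly independent, the alternating tensor $\det(f_i(u_l))$ is non-zero. So, for some $s$, all $c_{im}(g)$ lie in the field generated over $K_0$ by the rings $b_l(k[N'_s])$.

The maps $b_l\colon k\{N'\}\to K$ commute with $\Sigma$. For $\tau\in\Sigma_t$, the elements $\tau(c_{im}(g))$ therefore lie in the field generated over $K_0$ by the $b_l(k[N'_{s+t}])$. Since $k\{G\}$ and $K_0$ are linearly disjoint over $k$, we obtain
\[
\operatorname{trdeg}_k k\big(\tau(c_{im})\mid\tau\in\Sigma_t,\ 1\leq i,m\leq r\big)\leq r\,h_{N'}(s+t).
\]
Thus the $\s$-Hopf subalgebra $\s$-generated by the $c_{im}$ and $\det(c_{im})^{-1}$ defines a quotient of $G$ of smaller type. This quotient is trivial. Hence $G$ acts trivially on $k\{N\}$.
\end{proof}

\begin{prop}\label{prop:three}
Let $G$ be almost-simple. Then the groups $G_t$ are all tori, or all vector groups, or all semisimple.
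\end{prop}
\begin{proof}
Suppose that $G$ is commutative. Then it is the product of a diagonalizable and a unipotent group scheme. Both factors are $\s$-closed, because homomorphisms respect this decomposition. One of them has the type of $G$ and so equals $G$. In the diagonalizable case the $G_t$ are tori, by Lemma~\ref{lemma:domain}.

Let $G$ be unipotent. If $p=0$, the $G_t$ are vector groups. If $p>0$, multiplication by $p$ is a nilpotent endomorphism of $G$, because $G$ embeds into $\prod_{\tau\in\Sigma}{}^\tau G_0$. As in Lemma~\ref{lemma:domain}, it is either trivial or a quotient map, so it is trivial. A smooth connected commutative unipotent group killed by $p$ is a vector group \cite[VII, Proposition~11]{Ser88}.

Now suppose that $G$ is not commutative. We may assume that $G$ is $\s$-reduced. Let $G^{\mathrm{rad}}$ and $G^{\mathrm{der}}$ be the inverse limits of the radicals and of the derived groups of the $G_t$. A quotient map of smooth connected groups induces quotient maps on radicals and on derived groups. Applying this to the quotient maps $\s_j$, we see that $G^{\mathrm{rad}}$ and $G^{\mathrm{der}}$ are $\s$-reduced normal $\s$-closed subgroups whose coordinate rings are domains.

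If $G^{\mathrm{der}}\neq G$, then Lemma~\ref{lemma:central} with $N=G$ and $N'=G^{\mathrm{der}}$ makes $G$ commutative. So every $G_t$ equals its derived group. In particular $G^{\mathrm{rad}}\neq G$, and the lemma with $N=N'=G^{\mathrm{rad}}$ shows that the radical of $G_t$ is central.

Let $U$ be the unipotent radical of $G_t$. The reductive group $G_t/U$ equals its derived group, so it is semisimple. If $U\neq1$, choose $U'\leq U$ with $U/U'\simeq\Ga$. Then $G_t/U'$ is a central extension of $G_t/U$ by $\Ga$. It has a section as a scheme, because $G_t/U$ is affine. It therefore splits, since $H^2(H,k)=0$ for every connected reductive group $H$ \cite[II.4.11]{Jan03}. So $\Ga$ is a quotient of $G_t$, a contradiction. Hence $U=1$.
\end{proof}

The three cases exclude each other and pass to non-trivial quotients. By Lemma~\ref{lemma:isog}, they are invariant under isogeny.

\section{Commutative groups}\label{sec:comm}

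We treat the two commutative cases together. In the multiplicative case let $\OO=\Z$. In the additive case let $\OO=\operatorname{End}(\Ga)$, so that $\OO=k$ if $p=0$, and $\OO=k[F]$ with $Fc=c^pF$ if $p>0$. Put $R=\OO[\s_1,\dots,\s_n]$, where in the additive case $\s_jc=\s_j(c)\s_j$ for $c\in k$ and $\s_jF=F\s_j$. Then $R$ is a left and right Noetherian domain. Modules are left modules.

The functor $\Hom(-,\Gm)$ is an exact anti-equivalence from diagonalizable group schemes to $\Z$-modules. Likewise, $\Hom(-,\Ga)$ is an exact anti-equivalence from inverse limits of closed subgroups of vector groups to $\operatorname{End}(\Ga)$-modules \cite[Chapter~IV]{DG70}. In both cases algebraic groups correspond to finitely generated modules, and dimension corresponds to rank.

These functors commute with base change along automorphisms of $k$. So the $\s$-algebraic groups of these two kinds correspond to finitely generated $R$-modules $M$. We denote them by $\DD(M)$ and $\UU(M)$. Their points in a $k$-$\s$-algebra $T$ are $\Hom_R(M,T^\times)$ and $\Hom_R(M,T)$. Their dimension function is
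\[
h_M(t)=\operatorname{rank}_\OO(\OO\Sigma_tM_0),
\]
where $M_0$ is a finite generating set of $M$. We transfer the notation $\type$ and $a_d$ to modules. We call $M$ \emph{critical} if $\type(M)\geq0$ and every proper quotient of $M$ has smaller type.

\begin{theo}\label{theo:comm}
\begin{enumerate}
\item[(i)] The commutative almost-simple groups are the groups $\DD(M)$ and $\UU(M)$ with $M$ critical. Two groups of the same kind are isomorphic if and only if their modules are isomorphic. They are isogenous if and only if their modules have isomorphic non-zero submodules.
\item[(ii)] For $\OO=\Z$, the critical modules are, up to isomorphism, the non-zero ideals of the rings $R/\p$ with $\p$ prime and $\p\cap\Z=0$. The isogeny classes correspond bijectively to these primes.
\item[(iii)] In both cases, the critical modules of type $n$ are, up to isomorphism, the non-zero left ideals of $R$.
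\end{enumerate}
\end{theo}
\begin{proof}
(i) Subgroups correspond to quotient modules, so the first two claims follow from Proposition~\ref{prop:three}.

Let $M$ be critical of type $d$. A non-zero submodule has the same $a_d$ as $M$ and is critical. In particular, any two non-zero submodules of $M$ meet. Isogenies correspond to injections of critical modules, so the condition for isogeny is necessary.

Conversely, let $M'$ be a common non-zero submodule of critical modules $M_1$ and $M_2$, of type $d$. Let $P$ be the quotient of the pushout $M_1\oplus_{M'}M_2$ by a submodule that is maximal among those meeting $M'$ in zero. Then $M_1$ and $M_2$ embed into $P$. Moreover $a_d(P/M')=0$, and every non-zero submodule of $P$ meets $M'$. So $P$ is critical.

(ii) Let $M$ be critical. Each $r\in R$ acts on $M$ as zero or injectively, since a non-zero $rM\simeq M/\ker(r)$ has the type of $M$. So the annihilator $\p$ of $M$ is prime, and $M$ is torsion-free over $R/\p$. It has rank one because non-zero submodules meet. We have $\p\cap\Z=0$ because $h_M\neq0$.

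For the converse, note that the type of a module $M$ is the dimension of the support of $\mathbb{Q}\otimes M$ in $\spec\mathbb{Q}[\s_1,\dots,\s_n]$. This dimension drops on proper quotients of an ideal of $R/\p$. The last claim follows from (i).

(iii) We have $\type(R)=n$, and $a_n(R/Rf)=0$ for $f\neq0$ by additivity. So $R$ and its non-zero left ideals are critical of type $n$. It also follows that a critical module of type $n$ is torsion-free, and then it has rank one. A finitely generated torsion-free module of rank one over a two-sided Ore domain is isomorphic to a left ideal.
\end{proof}

\section{Ideals of twisted polynomial rings in two variables}\label{sec:ideals}

For $n=1$ and $p>0$, Theorem~\ref{theo:comm} leads to the left ideals of $k[F,\s]$. In this section we classify them up to isomorphism. More generally, let $\alpha$ and $\beta$ be commuting automorphisms of $k$, and let
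\[
R=k[x,y],\qquad xy=yx,\quad xc=\alpha(c)x,\quad yc=\beta(c)y\quad(c\in k).
\]
We grade $R=\bigoplus_{d\in\Z}R_d$ by total degree.

\begin{defi}
A \emph{quadruple} $V=(V,X,Y,L)$ consists of a $k$-vector space $V$, an $\alpha$-semilinear map $X\colon V\to V$, a $\beta$-semilinear map $Y\colon V\to V$ and a one-dimensional subspace $L=kv$, such that $(XY-YX)V\subseteq L$ and no proper subspace containing $L$ is stable under $X$ and $Y$. It is \emph{free} if the vectors $X^iY^jv$ $(i,j\geq0)$ form a basis.
\end{defi}

Let $W$ be a free quadruple, and let $W_d$ be the span of the $X^iY^jv$ with $i+j\leq d$. Induction on $i$ gives $YX^iY^jv\equiv X^iY^{j+1}v$ modulo $W_{i-1}$. So $X$ and $Y$ make $\gr W$ a graded $R$-module isomorphic to $R$.

\begin{lemma}\label{lemma:cover}
For every quadruple $V$ there are a free quadruple $W$ and a linear map $q\colon W\to V$ that commutes with $X$ and $Y$ and maps line onto line. The pair $(W,q)$ is unique up to isomorphism.
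\end{lemma}
\begin{proof}
Write $(XY-YX)u=w(u)v$ for $u\in V$. Given $(W,q)$, let $e_{00}$ be the lift of $v$ to the line of $W$, and put $e_{ij}=X^iY^je_{00}$. Then $q(e_{ij})=X^iY^jv$ and
\begin{equation}\label{eq:cover}
Xe_{ij}=e_{i+1,j},\qquad Ye_{0j}=e_{0,j+1},\qquad Ye_{i+1,j}=XYe_{ij}-w(X^iY^jv)\,e_{00}.
\end{equation}
This proves uniqueness. Conversely, (\ref{eq:cover}) recursively defines a free quadruple on a space with basis $(e_{ij})$. The linear map $q\colon e_{ij}\mapsto X^iY^jv$ commutes with $X$, and it commutes with $Y$ by induction on $i$.
\end{proof}

The map $q$ is surjective. Its kernel meets the line of $W$ in zero, so $X$ and $Y$ commute on the kernel. Thus
\[
M(V)=\ker(q)
\]
is an $R$-module.

\begin{theo}\label{theo:ideals}
The assignment $V\mapsto M(V)$ is a bijection from the isomorphism classes of finite-dimensional quadruples to the isomorphism classes of non-principal left ideals of $R$.
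\end{theo}

The main point is to recover $W$ from $M(V)$. We first recover the filtration. By a filtration of a module $M$ we mean an increasing exhaustive sequence of subspaces $M_d$ with $M_d=0$ for $d\ll0$ and $R_eM_d\subseteq M_{d+e}$.

\begin{lemma}\label{lemma:filt}
A non-zero left ideal $M$ of $R$ has a unique filtration for which $\gr M$ is isomorphic, as a graded module, to a homogeneous left ideal of finite codimension in $R$.
\end{lemma}
\begin{proof}
Filter $M$ by degree, so that $I=\gr M$ is a non-zero homogeneous left ideal. In $R[x^{-1}]$ consider the skew polynomial ring $P=k[x^{-1}y]$. Its left ideals are principal, conjugation by $x$ preserves $P$ and its degree function, and $R_d=\{x^dg\mid g\in P,\ \deg g\leq d\}$.

The elements $g\in P$ with $x^dg\in I$ for some $d$ form a left ideal $Pg_0$. Let $e\geq0$ be the minimum of $d-\deg g$ over all non-zero $x^dg\in I$. Put $s=e+\deg g_0$ and $f=x^sg_0\in R_s$. For a non-zero $x^dg\in I$ with $g=hg_0$ we have
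\[
x^dg=x^{d-s}(x^shx^{-s})f,\qquad \deg h\leq d-s.
\]
So $I=\ida f$ for a homogeneous left ideal $\ida$. Taking $g=g_0$ shows that $\ida$ contains a power of $x$. Taking an element that attains the minimum shows that $\ida$ contains a homogeneous element in which a pure power of $y$ occurs. Hence $\ida$ has finite codimension. Shifting the filtration by $s$ proves existence.

For any filtration as in the lemma, $\gr M$ is torsion-free, so $\deg(rm)=\deg r+\deg m$. Any two non-zero elements of $M$ have a common non-zero left multiple. So the filtration is determined up to a shift. The shift is fixed by the condition that $\dim\gr_dM=d+1$ for large $d$.
\end{proof}

\begin{prop}\label{prop:hull}
Let $M$ be a non-zero left ideal of $R$. There are a free quadruple $W$ and an injective linear map $\iota\colon M\to W$ with finite-dimensional cokernel such that $\iota x=X\iota$ and $\iota y=Y\iota$. The pair $(W,\iota)$ is unique up to isomorphism.
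\end{prop}
\begin{proof}
For a sequence of spaces $Q_d$ with maps $x,y\colon Q_d\to Q_{d+1}$, consider the condition
\[
(K_d)\qquad u\mapsto(xu,yu)\ \text{ is a bijection from }Q_{d-1}\text{ onto }\{(a,b)\in Q_d^2\mid ya=xb\}.
\]
The sequence $(R_d)$ satisfies $(K_d)$ for all $d\in\Z$. Also, $R_d=xR_{d-1}+yR_{d-1}$ for $d\geq1$.

\emph{Step 1: the spaces $Q_d$.} Filter $M$ as in Lemma~\ref{lemma:filt}, identify $\gr M$ with a left ideal of finite codimension, and choose $d_0\geq0$ with $\gr_dM=R_d$ for $d>d_0$. For $d\geq d_0$ put $Q_d=M/M_d$, with projection $\iota_d\colon M\to Q_d$. The maps $x$, $y$ and the identity of $M$ induce commuting maps $x,y,z\colon Q_d\to Q_{d+1}$, and
\begin{equation}\label{eq:iota}
x\iota_d=\iota_{d+1}x,\qquad y\iota_d=\iota_{d+1}y,\qquad z\iota_d=\iota_{d+1}.
\end{equation}
Condition $(K_d)$ holds for $d>d_0$, because it holds for the associated graded spaces.

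We extend this system downwards. For $d=d_0,d_0-1,\dots$ define
\[
Q_{d-1}=\{(a,b)\in Q_d^2\mid ya=xb\},\qquad c\cdot(a,b)=(\alpha(c)a,\beta(c)b),
\]
and put $x(a,b)=a$, $y(a,b)=b$ and $\iota_{d-1}(m)=(\iota_d(xm),\iota_d(ym))$. By $(K_{d+1})$ there is a unique $u\in Q_d$ with $xu=za$ and $yu=zb$; put $z(a,b)=u$. Now $(K_d)$ holds for all $d$, and $x,y,z$ commute. Applying $x$ and $y$ to both sides shows inductively that $z$ and $\iota_d$ are linear and that (\ref{eq:iota}) holds for all $d$.

\emph{Step 2: the map $z$.} Let $N_d=\ker(z\colon Q_{d-1}\to Q_d)$. The sequence $(N_d)$ inherits all the conditions $(K_d)$, and $N_d=R_d$ for $d>d_0$. By descending induction we may identify $N_d$ with $R_d$ for all $d$, compatibly with $x$ and $y$.

We claim that $z\colon Q_{d-1}\to Q_d$ is surjective for $d\geq-1$. This is clear for $d>d_0$, and we use descending induction. Given $u\in Q_d$, choose $a,b\in Q_d$ with $za=xu$ and $zb=yu$. Then $ya-xb\in N_{d+2}$. As $d+2\geq1$, we have $N_{d+2}=xN_{d+1}+yN_{d+1}$. After changing $a$ and $b$ by elements of $N_{d+1}$, we may therefore assume that $ya=xb$. Then $z(a,b)=u$, which proves the claim. Since $N_{-1}=0$, the map $z\colon Q_{-2}\to Q_{-1}$ is bijective.

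\emph{Step 3: existence.} Put
\[
W=Q_{-1},\qquad X=xz^{-1},\qquad Y=yz^{-1},\qquad L=N_0,\qquad\iota=\iota_{-1}.
\]
We have $zX=x$ and $zY=y$ as maps $Q_{-1}\to Q_0$. So $z(XY-YX)=(xy-yx)z^{-1}=0$, that is, $(XY-YX)W\subseteq L$.

The subspaces $W_d=\ker(z^{d+1}\colon W\to Q_d)$ exhaust $W$, since every element of $M/M_{d_0}$ is killed by a power of $z$. By Step~2, $z^d$ induces an isomorphism $W_d/W_{d-1}\to N_d=R_d$ for $d\geq0$. Under these isomorphisms $X$ and $Y$ become $x$ and $y$. Hence $W$ is a free quadruple.

By (\ref{eq:iota}) we have $X\iota=x\iota_{-2}=\iota x$, and likewise $Y\iota=\iota y$. Since $z^{d_0+1}\iota=\iota_{d_0}$, we have $W=\iota(M)+W_{d_0}$ and $\ker\iota\subseteq M_{d_0}$. So the cokernel is finite-dimensional. The kernel is a finite-dimensional submodule of $M$, hence zero.

\emph{Step 4: uniqueness.} Let $M\subseteq W'$ be another such pair. By Lemma~\ref{lemma:filt} we have $M\cap W'_d=M_d$. Put $Q'_d=W'/W'_d$ for $d\geq-2$, so that $Q'_{-2}=Q'_{-1}=W'$. Let $x,y,z$ and $\iota_d$ be induced by $X$, $Y$, the identity and the inclusion. For large $d$ we have $Q'_d=M/M_d=Q_d$.

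For $d\geq-1$ the image of $XY-YX$ lies in $W'_0\subseteq W'_{d+1}$, so $x$ and $y$ commute on $Q'_{d-1}$. Passing to $\gr W'=R$ then shows that $(K_d)$ holds for $Q'$. By descending induction, $Q'_d\simeq Q_d$ for all $d\geq-2$, compatibly with $x,y,z$ and $\iota_d$. On $W'$ we have $X=xz^{-1}$ and $Y=yz^{-1}$, and the line is $\ker(z\colon Q'_{-1}\to Q'_0)$. So the two pairs are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ideals}]
Let $V$ be finite-dimensional and let $W\to V$ be as in Lemma~\ref{lemma:cover}. Then $\gr M(V)$ is a left ideal of finite codimension in $\gr W=R$. So $M(V)$ is non-zero, finitely generated and torsion-free. It cannot contain $R^2$, because $\dim M(V)_d\leq\binom{d+2}{2}$. Thus it is isomorphic to a left ideal.

By Proposition~\ref{prop:hull}, the module $M(V)$ determines $V=W/M(V)$. For $M=R$ the pair in that proposition is $(R,\mathrm{id})$. Since $V\neq0$, the module $M(V)$ is not free.

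Conversely, let $M$ be non-principal and let $M\subseteq W$ be as in the proposition. A free quadruple with $XY=YX$ is isomorphic to $R$, so $M\neq W$. Hence $M$ does not contain the line of $W$. Therefore $V=W/M$ is a quadruple, and $M(V)\simeq M$ by Lemma~\ref{lemma:cover}.
\end{proof}

\section{Non-commutative groups}\label{sec:noncomm}

In this section we embed the coordinate rings of all groups of an isogeny class into a single Hopf algebra on which $\Gamma$ acts. We begin without the operators.

\subsection{Pro-semisimple Hopf algebras}

We use the following standard consequences of the isogeny theorem; see \cite[Section~3]{BT73} and \cite{Ste99}.

\begin{enumerate}
\item[(S1)] A quotient map of semisimple groups lifts uniquely to a quotient map of their simply connected covers. A quotient map of simply connected groups is a projection onto some of the simple factors, followed by a product of isogenies.

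\item[(S2)] Let $\G$ be simple and simply connected. If $p=0$, every isogeny from $\G$ to a simply connected group is an isomorphism. If $p>0$, there is a chain of purely inseparable isogenies $\pi\colon\G^{(m)}\to\G^{(m+1)}$ $(m\in\Z)$ of simply connected groups, defined over $\mathbb{F}_p$, with $\G^{(0)}=\G$. Every isogeny from $\G^{(m)}$ to a simply connected group is a unique power of $\pi$ followed by an isomorphism. The map $\pi$ is the Frobenius isogeny, except for the types $B_l,C_l$ $(l\geq2)$ and $F_4$ when $p=2$, and $G_2$ when $p=3$. In these cases it is the special isogeny, and $\pi^2$ is the Frobenius isogeny.
\end{enumerate}

For a reduced Hopf algebra $B$, let $B^\pf$ be its perfect closure if $p>0$, and $B$ itself if $p=0$. This is again a Hopf algebra. For $p>0$ we have $k[\G]^\pf=\bigcup_mk[\G^{(m)}]$.

Call a Hopf algebra $B$ \emph{pro-semisimple} if each finitely generated Hopf subalgebra is the coordinate ring $k[H]$ of a semisimple group. By (S1) we can form
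\[
B\subseteq B^\scn=\varinjlim k[H_\scn]\subseteq\widehat{B}=(B^\scn)^\pf,
\]
where $H_\scn$ is the simply connected cover of $H$. This construction is functorial for injective Hopf algebra maps, including those that are semilinear over an automorphism of $k$. By (S1) and (S2), the algebra $\widehat B$ has the form
\begin{equation}\label{eq:A}
A=\bigotimes_{i\in I}A_i,\qquad A_i\simeq k[\G_i]^\pf,\quad \G_i\text{ simple and simply connected},
\end{equation}
and an injection $B'\to B$ maps each factor of $\widehat{B'}$ isomorphically onto a factor of $\widehat B$.

Fix $A$ as in (\ref{eq:A}). Then $\widehat A=A$, so semilinear automorphisms of $A$ permute the factors. For a Hopf subalgebra $B$ of $A$ we have $\widehat B=\bigotimes_{i\in\supp B}A_i$, where $\supp B$ is the smallest subset of $I$ whose factors generate an algebra containing $B$. If $B$ is finitely generated, then
\begin{equation}\label{eq:dim}
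\dim B=\sum_{i\in\supp B}\dim\G_i.
\end{equation}

Let $\Omega$ be the set of Hopf subalgebras of $A$ that are coordinate rings of simple simply connected groups, ordered by inclusion. Each of them lies in a single factor. By (S2), the set $\Omega_i$ of those lying in $A_i$ is a point if $p=0$, and a chain isomorphic to $\Z$ if $p>0$. For $\omega\in\Omega$, let $C_\omega$ be the character group of the center of $\spec\omega$.

A subset $J$ of $\Omega$ is a \emph{lower set} if $\omega'\subseteq\omega\in J$ implies $\omega'\in J$. Let $A_J$ be the algebra generated by the members of $J$. The center of $\spec A_J$ is diagonalizable, with character group
\[
C_J=\bigoplus_{i\in I}\ \varinjlim_{\omega\in J\cap\Omega_i}C_\omega.
\]
For a subgroup $\Xi$ of $C_J$, let $\Xi^\perp$ be the common kernel of its elements, and let $A_{J,\Xi}\subseteq A_J$ be the coordinate ring of $(\spec A_J)/\Xi^\perp$.

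\begin{lemma}\label{lemma:sub}
The map $(J,\Xi)\mapsto A_{J,\Xi}$ is a bijection onto the set of Hopf subalgebras of $A$. We have $A_{J,\Xi}\subseteq A_{J',\Xi'}$ if and only if $J\subseteq J'$ and the natural map $C_J\to C_{J'}$ takes $\Xi$ into $\Xi'$.
\end{lemma}
\begin{proof}
Let $B$ be a Hopf subalgebra. The algebra $B^\scn\subseteq A$ is generated by members of $\Omega$, so $B^\scn=A_J$ with $J=\{\omega\mid\omega\subseteq B^\scn\}$. The kernel of $\spec A_J\to\spec B$ is the limit of the kernels of the maps $H_\scn\to H$. It is central, so it equals $\Xi^\perp$ for a unique $\Xi$. Thus $B=A_{J,\Xi}$.

Conversely, $A_{J,\Xi}$ is the union of the algebras $k[H/Z]$, where $H$ runs through the simply connected algebraic quotients of $\spec A_J$ and $Z$ is the image of $\Xi^\perp$. Since $Z$ is central, $(A_{J,\Xi})^\scn=A_J$. So $A_{J,\Xi}$ determines $J$, and then $\Xi$. This also shows that an inclusion forces $J\subseteq J'$. Given $J\subseteq J'$, the inclusion says that $\spec A_{J'}\to\spec A_J$ maps $\Xi'^\perp$ into $\Xi^\perp$.
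\end{proof}

\subsection{The classification}

Let $\G$ be simple and simply connected. Let $E(\G)$ be the group of pairs $(\gamma,\varphi)$, where $\gamma\in\Gamma$ and $\varphi$ is a $\gamma$-semilinear Hopf algebra automorphism of $k[\G]^\pf$. By (S2),
\[
E(\G)\simeq(\G_{\mathrm{ad}}(k)\rtimes O)\rtimes\Gamma.
\]
Here $O$ is generated by the diagram automorphisms and, if $p>0$, by the smallest positive power of $\pi$ whose target is isomorphic to $\G$.

\begin{defi}
A \emph{twisting datum} $\rho=(\G,\Lambda,\rho)$ consists of a simple simply connected group $\G$, a subgroup $\Lambda$ of $\Gamma$ and a homomorphism $\rho\colon\Lambda\to E(\G)$ lifting the inclusion $\Lambda\to\Gamma$. Two data are \emph{equivalent} if $\Lambda=\Lambda'$ and, for some $\gamma\in\Gamma$, a $\gamma$-semilinear Hopf algebra isomorphism $k[\G]^\pf\to k[\G']^\pf$ intertwines $\rho$ and $\rho'$.
\end{defi}

Given $\rho$, let
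\[
A(\rho)=\bigotimes_{\gamma\in\Gamma/\Lambda}{}^\gamma\big(k[\G]^\pf\big)
\]
be the tensor-induced Hopf algebra. Thus $\Gamma$ acts semilinearly on $A(\rho)$ and permutes the factors transitively. The stabilizer of the factor $A_0=k[\G]^\pf$ is $\Lambda$, and it acts on $A_0$ through $\rho$. These properties characterize $A(\rho)$.

We apply the previous subsection to $A=A(\rho)$. A pair $(J,\Xi)$ is \emph{admissible} if $J$ is the smallest $\Sigma$-stable lower set containing some non-empty finite subset of $\Omega$, and $\Xi$ is a $\Z[\Sigma]$-submodule of $C_J$. For such a pair put
\[
G(\rho,J,\Xi)=\spec A_{J,\Xi}.
\]

\begin{theo}\label{theo:noncomm}
\begin{enumerate}
\item[(i)] For every twisting datum $\rho$ and every admissible pair $(J,\Xi)$, the group $G(\rho,J,\Xi)$ is an almost-simple $\s$-algebraic group. Its type is the rank of $\Gamma/\Lambda$.
\item[(ii)] Every $\s$-reduced non-commutative almost-simple group is isomorphic to one of these.
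\item[(iii)] $G(\rho,J,\Xi)$ and $G(\rho',J',\Xi')$ are isogenous if and only if $\rho$ and $\rho'$ are equivalent.
\item[(iv)] They are isomorphic if and only if a $\Gamma$-equivariant isomorphism $A(\rho)\to A(\rho')$ takes $(J,\Xi)$ to $(J',\Xi')$. The group of $\Gamma$-equivariant automorphisms of $A(\rho)$ is the centralizer of $\rho(\Lambda)$ in $E(\G)$, modulo $\rho(\Lambda)$.
\end{enumerate}
\end{theo}
\begin{proof}
We first show that the admissible pairs correspond to the finitely $\s$-generated $\s$-Hopf subalgebras $B\neq k$ of $A(\rho)$. By Lemma~\ref{lemma:sub}, the algebra $B=A_{J,\Xi}$ is $\Sigma$-stable if and only if $J$ and $\Xi$ are. If $(J,\Xi)$ is admissible, then $A_J$ is finitely $\s$-generated, and so is $B$ by Theorem~\ref{theo:basic}\,(ii).

Conversely, suppose that $B$ is $\s$-generated by a finitely generated Hopf subalgebra $B_0\neq k$. Then $B_0^\scn$ is generated by finitely many members of $J$. Let $J'\subseteq J$ be the smallest $\Sigma$-stable lower set containing them. Then $B\subseteq A_{J'}$, so $J=J'$ by Lemma~\ref{lemma:sub}.

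\medskip
(i) Let $d$ be the rank of $I=\Gamma/\Lambda$, and let $v(t)$ be the size of the image of $\Sigma_t$ in $I$. Then $v(t)=O(t^d)$. Also $v(t)\geq\binom{t+d}{d}$, because some $d$ of the $\s_j$ have independent images in $I$.

Let $B=A_{J,\Xi}$, $G=\spec B$ and $S=\supp B_0$. The set $S$ is finite and non-empty, so $S\subseteq\Sigma_c\,i$ for some $i\in I$ and $c\in\N$. As $\supp B_t=\Sigma_tS$, formula (\ref{eq:dim}) gives
\[
v(t)\dim\G\leq h_G(t)\leq v(t+c)\dim\G.
\]
So $G$ has type $d$, and $a_d(G)$ is the same for all admissible pairs. In particular, all non-trivial quotients of $G$ have the same $a_d$ as $G$. Hence $a_d(N)=0$ for every proper normal $\s$-closed subgroup $N$.

Now let $H$ be any proper $\s$-closed subgroup, and let $f\neq0$ lie in its ideal. After enlarging $B_0$, we may assume that $f\in B_0$. For a given $\tau\in I$, there are at most $|S|^2$ elements $\tau'\in I$ with $\tau S\cap\tau'S\neq\emptyset$. So we can choose $\tau_1,\dots,\tau_m\in\Sigma_t$ with $m\geq v(t)/|S|^2$ such that the sets $\tau_lS$ are pairwise disjoint.

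The algebra $B_t^\scn$ is a tensor product of finitely generated domains indexed by $\Sigma_tS$. The non-zero elements $\tau_l(f)$ involve disjoint sets of these factors. So their common zero locus has codimension at least $m$. The map $\spec B_t^\scn\to G_t$ is finite and surjective, so the same holds in $G_t$. Therefore
\[
h_H(t)\leq h_G(t)-v(t)/|S|^2,
\]
and $a_d(H)<a_d(G)$. Thus $G$ is strongly connected.

\medskip
(ii) Let $G$ be such a group, of type $d$, and put $B=k\{G\}$. By Proposition~\ref{prop:three}, $B$ is pro-semisimple. So is its inversive closure $B^*=\bigcup_{\gamma\in\Gamma}\gamma B$, the direct limit of copies of $B$ along $\s_1\cdots\s_n$. By functoriality, $\Gamma$ acts on $A=\widehat{B^*}=\bigotimes_{i\in I}A_i$, and $I=\Gamma\cdot\supp B_0$.

We claim that $\Gamma$ is transitive on $I$. For an orbit $I'$, put $B'=B\cap\bigotimes_{i\in I'}A_i$. This is a $\s$-Hopf subalgebra of $B$. It differs from $k$, because $I'$ meets $\supp B_0$ and $B_0$ contains the coordinate ring of every simple factor of the adjoint group of $G_0$. So $a_d(\spec B')=a_d(G)$. A second orbit would give a second such algebra $B''$. Then $B'\otimes B''\subseteq B$ would define a quotient of $G$ with $a_d=2a_d(G)$, which is impossible. This proves the claim.

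Hence $A\simeq A(\rho)$, where $\rho$ is the action on one factor of its stabilizer. By the first part of the proof, $B$ comes from an admissible pair.

\medskip
(iii) and (iv). Let $B\neq k$ be a $\s$-Hopf subalgebra of $A(\rho)$. Then $B^*\subseteq A(\rho)$ has non-empty $\Gamma$-stable support, so $\widehat{B^*}=A(\rho)$. Therefore an injective morphism from $B$ to a $\s$-Hopf subalgebra of $A(\rho')$ extends to a $\Gamma$-equivariant injection $A(\rho)\to A(\rho')$. The image is the product of a non-empty $\Gamma$-stable set of factors, so this injection is an isomorphism. This proves the first statement of (iv).

A group with an isogeny onto one of our groups is almost-simple, $\s$-reduced and non-commutative, by Lemmas~\ref{lemma:isog} and~\ref{lemma:domain}. By (ii) and the last paragraph, isogenous groups thus have $\Gamma$-equivariantly isomorphic algebras $A(\rho)$. Conversely, two finitely $\s$-generated $\s$-Hopf subalgebras of $A(\rho)$ different from $k$ generate a third. By (i), both inclusions are dual to isogenies.

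It remains to describe the $\Gamma$-equivariant isomorphisms $\psi\colon A(\rho)\to A(\rho')$. Such a map takes $A_0$ to a factor $\gamma^{-1}A'_0$. So $\Lambda=\Lambda'$, and $\varphi=\gamma\psi\colon A_0\to A_0'$ is $\gamma$-semilinear and intertwines $\rho$ and $\rho'$. Conversely, given such a pair $(\gamma,\varphi)$, the linear $\Lambda$-equivariant map $\gamma^{-1}\varphi\colon A_0\to A(\rho')$ extends uniquely to a $\Gamma$-equivariant isomorphism $\psi$. This proves (iii). For $\rho=\rho'$, the assignment $(\gamma,\varphi)\mapsto\psi$ is a surjective homomorphism from the centralizer of $\rho(\Lambda)$, with kernel $\rho(\Lambda)$.
\end{proof}

\begin{rem}\label{rem:def}
In \cite[Definition~7.10]{Wib20}, strong connectedness is replaced by the requirement that $G$ be perfectly $\s$-reduced. For every $n$ and every type, this variant defines exactly the $\s$-reduced almost-simple groups. Indeed, these are perfectly $\s$-reduced by Lemma~\ref{lemma:domain}. Conversely, let $G$ be reduced and $\s$-reduced of type $d\geq0$, with $a_d(N)=0$ for all proper normal $\s$-closed $N$. Then $G=G^o$. If $G$ is commutative, it is clearly strongly connected. Otherwise the proofs of Lemma~\ref{lemma:central}, Proposition~\ref{prop:three} and Theorem~\ref{theo:noncomm}\,(ii) apply unchanged, and $G$ is strongly connected by Theorem~\ref{theo:noncomm}\,(i).
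\end{rem}

\section{Groups of positive $\s$-dimension}\label{sec:full}

For groups of type $n$ the twisting disappears, and the classification takes a simpler form. Indeed, $\Gamma/\Lambda$ has rank $n$ only for $\Lambda=0$. A twisting datum is then just a group $\G$.

Put $n'=n$ if $p=0$, and $n'=n+1$ if $p>0$. We identify $\Omega$ with $\Z^{n'}$, letting $\gamma$ correspond to $\gamma(k[\G])$ if $p=0$, and $(\gamma,m)$ to $\gamma(k[\G^{(m)}])$ if $p>0$. The sets $J$ in admissible pairs are then the non-empty finite unions of translates of $\N^{n'}$. Call $J$ \emph{normalized} if the minimum of every coordinate on $J$ is $0$. Thus normalized sets correspond to monomial ideals in $n'$ variables whose generators have no common factor.

\begin{theo}\label{theo:full}
The following is a complete list, without repetitions, of the almost-simple $\s$-algebraic groups of type $n\geq1$ up to isomorphism.
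\begin{enumerate}
\item[(i)] $\DD(\ida)$, where $\ida$ is an ideal of $\Z[\s_1,\dots,\s_n]$ whose elements have greatest common divisor $1$.
\item[(ii)] $\UU(\ida)$, where $\ida$ is a non-zero left ideal of $\operatorname{End}(\Ga)[\s_1,\dots,\s_n]$, up to isomorphism.
\item[(iii)] $G(\G,J,\Xi)$, where $\G$ is simple and simply connected, $J$ is normalized, and $\Xi$ is a submodule of $C_J$, up to diagram automorphisms of $\G$.
\end{enumerate}
A strongly connected group of type $n$ is almost-simple if and only if it is isogenous to $\Gm$, to $\Ga$ or to a simple algebraic group, considered as a $\s$-algebraic group.
\end{theo}
\begin{proof}
Isomorphic ideals of a commutative domain differ by an element of its field of fractions. In a unique factorization domain, each class of non-zero ideals therefore contains exactly one ideal with greatest common divisor $1$. So Theorem~\ref{theo:comm} accounts for (i) and (ii).

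A non-commutative almost-simple group of type $n$ has no trivial operator, so it is of the form $G(\G,J,\Xi)$ by Theorem~\ref{theo:noncomm}. The subgroup $\Gamma$ of $E(\G)$ translates $J$ in the first $n$ coordinates. If $p>0$, replacing $\G$ by $\G^{(m)}$ translates $J$ in the last one. So we may assume that $J$ is normalized.

Suppose that two such groups are isomorphic, and let $\psi\colon A(\G)\to A(\G')$ be as in Theorem~\ref{theo:noncomm}\,(iv). The induced bijection of $\Z^{n'}$ commutes with $\Gamma$ and preserves the order on $\Omega$, so it is a translation. As $J$ and $J'$ are normalized, it is the identity. Hence $J=J'$ and $\psi(k[\G])=k[\G']$. So we may assume that $\G=\G'$, and then $\psi$ is induced by an automorphism of $\G$. Every automorphism of $\G$ induces such a $\psi$, and the inner ones act trivially on $C_J$. This gives (iii).

The algebraic groups $\Gm$, $\Ga$ and $\G$ occur in the list, for $\ida=(1)$ and for $J=\N^{n'}$, $\Xi=C_J$. Every listed group is isogenous to one of them, by Theorems~\ref{theo:comm} and~\ref{theo:noncomm}. The last claim now follows from Lemma~\ref{lemma:isog}.
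\end{proof}

This completes the proof of Theorem~B. For $n=2$ and $p=0$, Theorem~\ref{theo:ideals} with $x=\s_1$ and $y=\s_2$ makes case (ii) explicit as well.

\begin{proof}[Proof of Theorem~A]
Let $n=1$ in Theorem~\ref{theo:full}. An ideal of $\Z[\s]$ has greatest common divisor $1$ if and only if it lies in no prime of height one, that is, if and only if it has finite index. This gives (i).

If $p=0$, all left ideals of $k[\s]$ are principal. If $p>0$, Theorem~\ref{theo:ideals} applies with $x=F$ and $y=\s$. This gives (ii).

If $p=0$, the only normalized set is $J=\N$. If $p>0$, the normalized sets are the sets $J=\{(i,m)\in\N^2\mid m\geq\lambda_i\}$ for partitions $\lambda$. In both cases $\spec A_J=\prod_{i\geq0}\G^{(\lambda_i)}$, and $\s$ is given by $\s(g_i)=\pi^{\lambda_i-\lambda_{i+1}}(g_{i+1})$. For $i\geq r$ this reads $g_{i+1}=\s(g_i)$. So $\spec A_J=\G_\lambda$ and $C_J=C_\lambda$, which gives (iii).
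\end{proof}

We close with some examples.

\begin{ex}
Let $n=1$. The groups $\{(h,g)\in\Gm^2\mid\s(h)=g^m\}$ of \cite[Example~8.14]{Wib20} are the groups $\DD(\ida)$ with $\ida=(m,\s)$.

For $\G=\operatorname{SL}_2$ and $p=0$ we have $C_0=\mathbb{F}_2[\s]$. So the isogeny class of $\operatorname{SL}_2$ consists of the pairwise non-isomorphic groups
\[
\operatorname{SL}_2/\{z\in\mu_2\mid z^{f(\s)}=1\},\qquad f\in\mathbb{F}_2[\s].
\]
The isogeny class of $E_8$ has a single member if $p=0$. Its members are indexed by the partitions if $p>0$.
\end{ex}

\begin{ex}
Let $n=1$ and $p>0$. For $b\in k$ consider the quadruple $V=kv$ with $Xv=v$ and $Yv=bv$. Rescaling $v$ preserves the first equation only for scalars in $\mathbb{F}_p^\times$, so different $b$ give non-isomorphic quadruples.

Here $\gr M(V)=Rx+Ry$. So $M(V)$ is generated by $m_1=e_{10}-e_{00}$ and $m_2=e_{01}-be_{00}$, subject to one relation. By (\ref{eq:cover}), this relation is $(\s-b^p)m_1=(F-1)m_2$. Writing $c=b^p$, we find that the groups
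\[
\{(g,h)\in\Ga^2\mid\s(g)-cg=h^p-h\},\qquad c\in k,
\]
are almost-simple, isogenous to $\Ga$ and pairwise non-isomorphic. None of them is isomorphic to $\Ga$.
\end{ex}

\begin{ex}
Let $n=2$, $p=0$ and $\G=E_8$. Let $\Lambda$ be generated by $\s_1^2\s_2^{-3}$, acting on $k[\G]=\mathbb{Q}[\G]\otimes k$ through the second factor. Then $\Omega=\Gamma/\Lambda\simeq\Z$, with $\s_1$ and $\s_2$ acting as translation by $3$ and $2$. Up to translation, the possible sets $J$ are $\{0,2,3,\dots\}$ and $\N$. The first gives $\{g\in\G\mid\s_1^2(g)=\s_2^3(g)\}$. The isogeny class of this group of type one therefore has exactly two members.
\end{ex}

\end{document}
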